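\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\SRT}{\mathsf{SRT}}
\newcommand{\SADS}{\mathsf{SADS}}
\newcommand{\COH}{\mathsf{COH}}
\newcommand{\NON}{\mathsf{NON}}
\newcommand{\LPO}{\mathsf{LPO}}
\newcommand{\LLPO}{\mathsf{LLPO}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\It}{\mathsf{It}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
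\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cred}{\leq_{\mathrm{c}}}
\newcommand{\ncred}{\nleq_{\mathrm{c}}}
\newcommand{\ured}{\leq_{\mathrm{W}}}
\newcommand{\nured}{\nleq_{\mathrm{W}}}
\newcommand{\Tred}{\leq_{\mathrm{T}}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\begin{document}

\title[Ramsey's theorem and composition]{Ramsey's theorem and composition\\ in the Weihrauch degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which finite networks of colorings of pairs, each computed from homogeneous sets for earlier ones, can be solved by a given sequence of applications of Ramsey's theorem for pairs. The criterion is a finite game of questions and answers, and it is the same for Weihrauch and computable reducibility. It follows that the degrees of the problems $\RT^2_k$ generate a free semigroup under composition, and that $m+1$ applications of $\RT^2_2$ cannot be replaced by $m$ applications with any numbers of colors. We also show that $\SRT^2_2\star\COH$ is not computably reducible to $\RT^2_{<\infty}$, and settle two questions of Dzhafarov, Goh, Hirschfeldt, Patey, and Pauly on parallel products.
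\end{abstract}

\maketitle

\section{Introduction}

Reverse mathematics compares theorems by means of implications over the base system $\RCA_0$; see Simpson~\cite{Simpson} and Hirschfeldt~\cite{Hirschfeldt}. The proof of an implication may use its hypothesis many times. Weihrauch reducibility and computable reducibility allow only one use, and the operations of product and composition then measure what further uses achieve; see Brattka, Gherardi, and Pauly~\cite{BGP}.

For weak K\"onig's lemma, $\WKL$, further uses achieve nothing. A set of PA degree over $X$ computes every member of some $\omega$-model of $\WKL_0$ containing $X$, so every $\Pi^1_2$ consequence of $\WKL_0$ is computably reducible to $\WKL$. For Ramsey's theorem for triples, each use can supply another Turing jump~\cite{Jockusch}. The case of pairs is less clear. Ramsey's theorem for pairs has an $\omega$-model consisting of low$_2$ sets~\cite{CJS}, so its uses cannot be counted by the jumps they compute. They can be counted by colors, but such lower bounds disappear once a single use with more colors is allowed.

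In this paper we determine exactly which finite systems of interdependent colorings can be solved by a given sequence of uses (Theorem~\ref{main}). In particular, no number of colors compensates for a missing use. This is not an accident of the formulation: no $\Pi^1_2$ statement equivalent to Ramsey's theorem for pairs yields all its $\Pi^1_2$ consequences in a bounded number of uses (Corollary~\ref{rm}). We first fix terminology.

\begin{definition}
A \emph{problem} assigns a nonempty set of \emph{solutions} to each of its \emph{instances}, all coded as subsets of $\omega$. Let $\sP$ and $\sQ$ be problems.
\begin{enumerate}
\item $\sP\cred\sQ$ if every $\sP$-instance $X$ computes a $\sQ$-instance, each solution $Y$ of which is such that $X\oplus Y$ computes a solution to $X$.
\item $\sP\ured\sQ$ if these two computations can be carried out by Turing functionals that do not depend on $X$ or $Y$.
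\item An instance of $\sP\times\sQ$ is a pair of instances, and a solution is a pair of solutions.
\item An instance of $\sP\star\sQ$ is a triple $\langle X,d,e\rangle$ such that $\Phi_d^X$ is a $\sQ$-instance and $\Phi_e^{X\oplus Y}$ is a $\sP$-instance for each of its solutions $Y$. A solution consists of such a $Y$ and a solution to $\Phi_e^{X\oplus Y}$.
\end{enumerate}
\end{definition}

Thus in $\sP\star\sQ$ the problem $\sQ$ is used first. This problem represents the compositional product, which is an associative and monotone operation on Weihrauch degrees~\cite{BP}. Since $\ured$ implies $\cred$, the choice of representative is immaterial for both reducibilities. We write $\sP^{[m]}$ for the composition of $m$ copies of $\sP$.

\begin{definition}
A \emph{$k$-coloring} is a function $c:[\omega]^2\to k$, whose values we write as $c(x,y)$ with $x<y$.
\begin{enumerate}
\item It is \emph{stable} if $\lim_y c(x,y)$ exists for all $x$. It is \emph{transitive} if $c(x,y)=c(y,z)$ implies $c(x,z)=c(x,y)$ for $x<y<z$.
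\item A set $H$ is \emph{homogeneous} for $c$ if $c$ is constant on $[H]^2$. If $c$ is stable, $H$ is \emph{limit-homogeneous} if $\lim_y c(x,y)$ is the same for all $x\in H$.
\end{enumerate}
\end{definition}

The problem $\RT^2_k$ asks for an infinite homogeneous set for a $k$-coloring, and $\RT^2_{<\infty}$ is the version in which $k$ is part of the instance. The restriction of $\RT^2_k$ to stable colorings is $\SRT^2_k$, and $\D^2_k$ asks only for an infinite limit-homogeneous set for a stable $k$-coloring. By $\SADS$ we mean the restriction of $\SRT^2_2$ to transitive colorings, that is, the ascending or descending sequence principle for stable linear orders; see~\cite{HS}. The problem $\RT^1_k$ asks for an infinite set on which a given function $\omega\to k$ is constant. Given a sequence of sets, $\COH$ asks for an infinite set almost contained in each of them or in its complement. Finally, given any $X$, the problem $\NON$ asks for a set not computable from $X$.

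A \emph{Turing ideal} is a nonempty class of sets closed under joins and closed downward under $\Tred$. It is a \emph{Scott ideal} if it contains a path through each infinite binary tree that it contains. We write $\cI[G]$ for the Turing ideal generated by $\cI$ and $G$.

\section{Ramsey's theorem for pairs}\label{s:pairs}

The following relations among products and compositions are known.

\begin{theorem}\label{known}
Let $k,\ell\geq2$.
\begin{enumerate}
\item $\RT^2_k\times\RT^2_\ell\ured\RT^2_{k\ell}\ured\RT^2_k\star\RT^2_\ell$.
\item If $k>\ell$ then $\D^2_k\ncred\RT^2_\ell$.
\item $\RT^2_2\ured\SRT^2_2\star\COH$, but $\SRT^2_2\star\COH\nured\RT^2_2$.
\end{enumerate}
\end{theorem}

For (1), see Brattka and Rakotoniaina~\cite{BR}. Part (2) is due to Patey~\cite{PateyWeak}, who also determined how many uses of $\RT^2_\ell$ are needed to solve $\RT^2_k$~\cite[Chapter 6]{PateyThesis}, answering a question of Hirschfeldt and Jockusch~\cite{HJ}. The reduction in (3) comes from Cholak, Jockusch, and Slaman~\cite{CJS}, and the nonreduction is due to Dzhafarov, Goh, Hirschfeldt, Patey, and Pauly~\cite{DGHPP}. As for parallel uses, work of Liu~\cite{Liu} and of Cervelle, Gaudelier, and Patey~\cite{CGP} shows that $\RT^2_3$ is not computably reducible to any finite product of copies of $\RT^2_2$.

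None of these results says whether a coloring that depends on an earlier solution can be dealt with in advance, given enough colors.

\begin{question}
Is $\RT^2_2\star\RT^2_2\cred\RT^2_{<\infty}$? More generally, when is a combination of instances of Ramsey's theorem for pairs reducible to a given composition $\RT^2_{\ell_n}\star\cdots\star\RT^2_{\ell_1}$?
\end{question}

We answer this question for arbitrary finite patterns of dependence.

\begin{definition}
A \emph{network} $\cN$ is a finite nonempty partial order $\prec$, together with a number $k_p\geq2$ for each of its \emph{nodes} $p$.

Suppose we are given a set $X$ and an index $e_p$ for each node $p$. A \emph{partial solution} on a downward closed set $S$ of nodes is a family $(H_p)_{p\in S}$ such that, for each $p\in S$, the functional $\Phi_{e_p}$ with oracle $X\oplus\bigoplus_{q\prec p}H_q$ computes a $k_p$-coloring for which $H_p$ is an infinite homogeneous set. These data form an instance of $\RT^2[\cN]$ if, for each $p$, this functional computes a $k_p$-coloring whenever $(H_q)_{q\prec p}$ is a partial solution. A solution is a partial solution on all the nodes.

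The problem $\D^2[\cN]$ is defined in the same way from stable colorings and limit-homogeneous sets.
\end{definition}

Chains of nodes represent compositions, and antichains represent parallel products. The \emph{height} of a node is the greatest size of a chain ending at it, and the height of a network is the greatest height of a node.

\begin{definition}
Let $V_\cN=\prod_p k_p$ be the set of vectors $v$ with $v_p<k_p$ for each node $p$, and let $V\subseteq V_\cN$ be nonempty.
\begin{enumerate}
\item A node $p$ is \emph{settled} in $V$ if all members of $V$ agree at $p$. It is \emph{open} in $V$ if every $q\prec p$ is settled in $V$.
\item An \emph{$\ell$-question} at $V$ is a function $Q:V\to\ell$ such that $Q(v)$ depends only on the values of $v$ at the nodes open in $V$.
\item The \emph{game} $(\cN;\ell_1,\ldots,\ell_n)$ begins at the position $V_\cN$. In round $j$, Questioner chooses an $\ell_j$-question $Q$ at the current position, Responder chooses a value $i$ of $Q$, and the position becomes $Q^{-1}(i)$. Questioner wins if the position after round $n$ is a singleton.
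\end{enumerate}
By a \emph{position} we mean a set reachable in some such game on $\cN$.
\end{definition}

In other words, Questioner has to identify a hidden vector, and may ask about a coordinate only after all its predecessors are known.

\begin{theorem}\label{main}
For every network $\cN$ and all $\ell_1,\ldots,\ell_n\geq2$, the following are equivalent:
\begin{enumerate}
\item $\RT^2[\cN]\ured\RT^2_{\ell_n}\star\cdots\star\RT^2_{\ell_1}$;
\item $\D^2[\cN]\cred\RT^2_{\ell_n}\star\cdots\star\RT^2_{\ell_1}$;
\item Questioner has a winning strategy in the game $(\cN;\ell_1,\ldots,\ell_n)$.
\end{enumerate}
\end{theorem}

For example, $(\RT^2_2\star\RT^2_2)\times\RT^2_2$ is Weihrauch reducible to $\RT^2_4\star\RT^2_2$ and to $\RT^2_2\star\RT^2_4$. It is not computably reducible to $\RT^2_3\star\RT^2_3$, because some answer to a first $3$-question leaves at least four vectors.

\begin{lemma}\label{positions}
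Membership in a position $V$ depends only on the values at nodes open in $V$. If $V'$ results from $V$ by one question, then membership in $V'$ also depends only on these values, and every node settled in $V'$ is open in $V$. The nodes settled in a position form a downward closed set.
\end{lemma}

\begin{proof}
The first statement holds for $V_\cN$. If it holds for $V$, then the assertion about membership in $V'$ follows from the definition of a question. Nodes open in $V$ remain open in $V'$, so the first statement holds for $V'$. A node on which membership does not depend cannot be settled, since $k_p\geq2$. This gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)\Rightarrow(2)$ in Theorem~\ref{main}]
Fix a winning strategy and an instance of $\RT^2[\cN]$. At a position $V$ we will have a partial solution on the settled nodes, and hence a coloring $c_p$ for each open node $p$. We will also have an infinite set $Y$ such that for all $x<y$ in $Y$, some $v\in V$ satisfies $v_p=c_p(x,y)$ for all open $p$. Initially $Y=\omega$.

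Let $Q$ be the question asked at $V$ in round $j$. Color each pair from $Y$ by $Q(v)$, for $v$ as above. One use of $\RT^2_{\ell_j}$ gives an infinite homogeneous $Y'\subseteq Y$, and we can read off its color $i$. Pass to $V'=Q^{-1}(i)$. If $p$ has just become settled, then $p$ was open in $V$ and $Y'$ is homogeneous for $c_p$, so we let $H_p=Y'$. Membership in $V'$ does not depend on the nodes that have just become open, so $Y'$ has the required property. After $n$ rounds all nodes are settled. The procedure is uniform, which proves (1).

A homogeneous infinite set for a stable coloring is limit-homogeneous. Hence $\D^2[\cN]\ured\RT^2[\cN]$, and (1) implies (2).
\end{proof}

The remaining implication occupies the next two sections. We attach to each number $x$ a locally constant function on $2^\omega$, called a pattern, and color $x$ by evaluating its pattern at the earlier solutions. We then keep track of a large set of patterns that occur on intervals too long for any set built so far to skip. A use of $\RT^2_\ell$ divides this set into $\ell$ parts, and the division is a question. A solution produced by that same use will be generic, so the patterns we keep take every value at it. This is why the question cannot concern nodes that are not yet open.

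\section{Stable Ramsey's theorem for pairs}\label{s:stable}

Fix a network $\cN$, with its nodes numbered by natural numbers, and let $K=\max_p k_p$. A \emph{pattern} is a locally constant function $\pi:2^\omega\to K$. Each pattern is given by a finite table.

\begin{lemma}\label{rho}
There is a computable function $\rho$ from $[\omega]^2$ to patterns such that:
\begin{enumerate}
\item $\rho(x)=\lim_y\rho(x,y)$ exists for every $x$;
\item if $x<y<z$, then $\rho(x,z)$ equals $\rho(x,y)$ or $\rho(y,z)$;
\item for every pattern $\pi$ and every computable function $g$, there is an $x$ such that $\rho(y)=\pi$ whenever $x\leq y\leq g(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\pi_j,\varphi_j)_{j\in\omega}$ effectively list all pairs consisting of a pattern and a partial computable function. We use markers $m_{j,s}$, starting with $m_{j,0}=j$. At stage $s$, look for the least $j\leq s$ such that $\varphi_j(m_{j,s})$ converges within $s$ steps to some $u\geq m_{j+1,s}$. If there is one, then $j$ \emph{acts}, and we set $m_{i,s+1}=m_{i,s}+s+u+1$ for all $i>j$. The other markers stay where they are. Let $\rho(x,s)=\pi_j$, where $m_{j,s}\leq x<m_{j+1,s}$.

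Once the $j$th marker has stopped moving, $j$ acts at most once. By induction, every marker reaches a final value $m_j$, and if $\varphi_j$ is total then $\varphi_j(m_j)<m_{j+1}$. This gives (1) and (3).

For (2), suppose $\rho(x,y)\neq\rho(x,z)$, and let $j$ be the least number that acts at a stage in $[y,z)$. Markers up to the $j$th do not move during these stages, and the next one only increases. Hence $x\geq m_{j+1,y}>m_{j,z}$. The action of $j$ ensures that $m_{j+1,z}>y$. Therefore $\rho(x,z)=\rho(y,z)=\pi_j$.
\end{proof}

For $\eta\in2^\omega$ and $2\leq k\leq K$, define
\[
c^\eta_k(x,y)=\min\{\rho(x,y)(\eta),\,k-1\}.
\]
This $k$-coloring is uniformly computable from $\eta$. It is stable by (1) and transitive by (2).

\begin{definition}
The \emph{standard instance} of $\D^2[\cN]$ is the computable instance that, at node $p$ and given $(H_q)_{q\prec p}$, uses the coloring $c^\eta_{k_p}$ with
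\[
\eta=1^p0{}^\frown\textstyle\bigoplus_{q\prec p}H_q .
\]
If $(H_q)_{q\prec p}$ is a partial solution, we call $\eta$ a \emph{history} for $p$.
\end{definition}

A history determines its node. From now on, partial solutions are those of the standard instance of $\D^2[\cN]$.

\begin{definition}
A pattern $\pi$ is \emph{alive} in a Turing ideal $\cI$ if for every function $g\in\cI$ there is an $x$ such that $\rho(y)=\pi$ whenever $x\leq y\leq g(x)$.
\end{definition}

This is a form of hyperimmunity, which we use in the manner of~\cite{PateyWeak}.

\begin{lemma}\label{alive}
Suppose that $\pi$ is alive in $\cI$, and that $H\in\cI$ is an infinite limit-homogeneous set for $c_k^\eta$. Then the limit color of $H$ is $\min\{\pi(\eta),k-1\}$.
\end{lemma}

\begin{proof}
Taking $g(x)$ to be the least element of $H$ that is at least $x$, we find a $y\in H$ with $\rho(y)=\pi$.
\end{proof}

We need a notion of largeness for sets of patterns that survives finite partitions and allows values to be prescribed at generic points.

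\begin{definition}\
\begin{enumerate}
\item A \emph{demand} of length $L$ is a partial function $d$ from the binary strings of length $L$ to $K$. A pattern $\pi$ \emph{meets} $d$ if $\pi(\eta)=d(\sigma)$ whenever $\eta$ extends a string $\sigma$ in the domain of $d$.
\item A \emph{stock} of width $B$ and size $t$ is a sequence of $B$ demands of a common length, whose domains are pairwise disjoint and have at most $t$ elements each. A pattern \emph{meets} the stock if it meets at least one of these demands.
\item A set $\cC$ of patterns is \emph{large} if for every $t\geq1$ there is a $B$ such that any $t$ stocks of width $B$ and size $t$ are all met by a single member of $\cC$.
\end{enumerate}
\end{definition}

Large sets are nonempty, and their supersets are large. The greedy choice in the next proof comes from Patey's work on the tree theorem~\cite{PateyTree}.

\begin{lemma}\label{large}\
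\begin{enumerate}
\item If $\eta_1,\ldots,\eta_s\in2^\omega$ are distinct and $w_1,\ldots,w_s<K$, then the set of patterns $\pi$ with $\pi(\eta_r)=w_r$ for all $r$ is large.
\item If $\cC_0\cup\cdots\cup\cC_{\ell-1}$ is large, then so is some $\cC_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $B=s+t^2$. Go through the $t$ given stocks in order of nonincreasing length. From each, choose a demand whose domain contains no initial segment of any $\eta_r$ or of any string in the domain of a previously chosen demand. Each of these at most $s+t(t-1)$ reals and strings rules out at most one demand, so a choice is possible. The chosen strings are pairwise incompatible, and no $\eta_r$ extends any of them. Hence some pattern meets all the chosen demands and takes the value $w_r$ at each $\eta_r$.

For (2), suppose that $t_i$ witnesses that $\cC_i$ is not large, and let $t=\sum_i t_i$. Given $B$, choose for each $i$ a list of $t_i$ stocks of width $B$ and size $t_i$ that are not all met by any one member of $\cC_i$. Together these lists show that $t$ witnesses that the union is not large.
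\end{proof}

For $v\in V_\cN$ and a finite set $E$ of histories, let
\[
\cC[v,E]=\{\pi\in\cC:\pi(\eta)=v_p\text{ whenever $\eta\in E$ is a history for $p$}\}.
\]

\begin{definition}
Let $\cI$ be a countable Turing ideal, $\cC$ a set of patterns, and $V$ a position. We say that $(\cI,\cC)$ \emph{supports} $V$ if
\begin{enumerate}
\item every member of $\cC$ is alive in $\cI$; and
\item $\cC[v,E]$ is large for every $v\in V$ and every finite set $E\subseteq\cI$ of histories.
\end{enumerate}
\end{definition}

By Lemmas~\ref{rho} and~\ref{large}, the ideal of computable sets and the set of all patterns support $V_\cN$.

\begin{lemma}\label{support}
Suppose $(\cI,\cC)$ supports $V$. If $\cI$ contains a partial solution on $\{q:q\preceq p\}$, then $p$ is settled in $V$. Consequently, every node with a history in $\cI$ is open in $V$, and if $\cI$ contains a solution then $V$ is a singleton.
\end{lemma}

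\begin{proof}
The partial solution provides a history $\eta\in\cI$ for $p$ and an infinite limit-homogeneous set $H_p\in\cI$ for $c^\eta_{k_p}$. For each $v\in V$, the set $\cC[v,\{\eta\}]$ is nonempty, so $v_p$ is the limit color of $H_p$ by Lemma~\ref{alive}. Thus $p$ is settled. A history for $p$ computes a partial solution on $\{r:r\preceq q\}$ for each $q\prec p$, which gives the second assertion. The last one is immediate.
\end{proof}

\section{Ramsey's theorem for singletons}\label{s:forcing}

We now add homogeneous sets to an ideal while keeping control of the position it supports. The essential case is that of an arbitrary partition of $\omega$. We begin with a lemma common to both forcing notions that we use.

In each of these, the set of conditions is countable. A condition $a$ has a stem $\gamma_a\in2^{<\omega}$, stems grow under extension, and a generic filter determines $G=\bigcup_a\gamma_a\in2^\omega$. A \emph{name} $\Gamma$ is a Turing functional with a fixed additional oracle from the ground ideal $\cI$. We write $\Gamma^\tau$ for the finite initial segment of its output computed from the string $\tau$ in $|\tau|$ steps, and $\Gamma^a$ for $\Gamma^{\gamma_a}$. ``Sufficiently generic'' refers to countably many dense sets, which need not be definable in $\cI$.

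\begin{definition}
A name $\Gamma$ with binary outputs is \emph{free} below $a$ if every $b\leq a$ has extensions $b'$ and $b''$ with $\Gamma^{b'}$ and $\Gamma^{b''}$ incompatible. A real $\eta\in2^\omega$ is \emph{free} if $\eta=\Gamma^G$ for some name that is free below a condition in the generic filter.
\end{definition}

If $\Gamma$ is free below $a$, then every $b\leq a$ has extensions on which the output of $\Gamma$ is arbitrarily long.

\begin{lemma}\label{generic}
Let $\cC$ be large, and let $G$ be sufficiently generic. If $\eta_1,\ldots,\eta_s$ are distinct free reals and $w_1,\ldots,w_s<K$, then
\[
\{\pi\in\cC:\pi(\eta_r)=w_r\text{ for all }r\}
\]
is large.
\end{lemma}

\begin{proof}
Choose names $\Gamma_r$ for the $\eta_r$, and a condition $a$ in the generic filter such that each $\Gamma_r$ is free below $a$ and the strings $\Gamma_r^a$ are pairwise incompatible. Given $t$, let $B$ witness the largeness of $\cC$ for $\max\{t+1,s\}$. Fix $t$ stocks of width $B$ and size $t$. Call a condition $b$ \emph{successful} if some $\pi\in\cC$ meets these stocks and, for each $r$, takes the value $w_r$ at all reals extending $\Gamma_r^b$. It suffices to show that the successful conditions are dense below $a$, since only countably many sets of conditions arise in this way.

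Take $B$ copies $b_1,\ldots,b_B$ of a given condition below $a$. For each $r$ and each $i<j$ in turn, extend $b_i$ and $b_j$ so that $\Gamma_r^{b_i}$ and $\Gamma_r^{b_j}$ are incompatible. To do so, take two extensions of $b_i$ with incompatible outputs, and an extension of $b_j$ whose output is longer than both. The latter output is incompatible with one of the former.

Now all $sB$ strings $\Gamma_r^{b_i}$ are pairwise incompatible. Let $L$ be their greatest length, and extend each $b_i$ again so that all of them have length at least $L$. For each $i$, let $d_i$ be the demand that sends $\Gamma_r^{b_i}\res L$ to $w_r$ for every $r$. These demands form a stock of width $B$ and size $s$. Some $\pi\in\cC$ meets this stock and the $t$ given ones. If $\pi$ meets $d_i$, then $b_i$ is successful.
\end{proof}

\begin{lemma}\label{transfer}
Suppose $(\cI,\cC)$ supports $V$. Suppose also that for sufficiently generic $G$, every member of $\cC$ is alive in $\cI[G]$, and every $\eta\in2^\omega$ in $\cI[G]\setminus\cI$ is free. Then $(\cI[G],\cC)$ supports $V$ for sufficiently generic $G$.
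\end{lemma}

\begin{proof}
Take $G$ generic enough for Lemma~\ref{generic} to hold for each of the countably many large sets $\cC[v,E_0]$, where $v\in V$ and $E_0\subseteq\cI$ is a finite set of histories. Given a finite set $E\subseteq\cI[G]$ of histories, apply that lemma to $\cC[v,E\cap\cI]$ and the members of $E\setminus\cI$.
\end{proof}

Our first application uses the forcing of Jockusch and Soare~\cite{JS}.

\begin{lemma}\label{scott}
If $(\cI,\cC)$ supports $V$, then $(\cJ,\cC)$ supports $V$ for some Scott ideal $\cJ\supseteq\cI$.
\end{lemma}

\begin{proof}
Support by $\cC$ is preserved under unions of increasing sequences of ideals. It is therefore enough to add a path through one infinite binary tree $T\in\cI$. Conditions are pairs $(\gamma,S)$, where $S\in\cI$ is an infinite subtree of $T$ all of whose members are comparable with $\gamma$. An extension lengthens $\gamma$ and shrinks $S$. We verify the hypotheses of Lemma~\ref{transfer}.

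Fix a name $\Gamma$ and a condition $(\gamma,S)$. If $\{\tau\in S:\Gamma^\tau(x)\text{ is undefined}\}$ is infinite for some $x$, then this tree forces $\Gamma^G$ to be partial. Otherwise $\Gamma$ is total on all paths through $S$, and by compactness one function in $\cI$ bounds all its values on these paths. Thus every function in $\cI[G]$ is bounded by one in $\cI$, and the patterns in $\cC$ remain alive.

If a name $\Gamma$ with binary outputs is not free below a condition, pass to an extension $(\gamma,S)$ no two extensions of which have incompatible outputs. As above, either we can force partiality, or $\Gamma$ is total on all paths through $S$. In the second case it has the same value on all of them. That value belongs to $\cI$, since its $x$th bit can be found by searching for a level of $S$ at which all strings give the same $x$th bit. Hence every real in $\cI[G]\setminus\cI$ is free.
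\end{proof}

For the next definition and two lemmas, fix a countable Scott ideal $\cI$ and a nonprincipal ultrafilter $\cU$ on $\omega$. A \emph{reservoir} is a member of $\cU\cap\cI$. The compactness argument below is the one used in~\cite{CJS} and~\cite{DJ}. The ultrafilter lets us choose the color before the forcing begins.

\begin{definition}
An \emph{array} is a set $W$ of triples $(x,F,u)$, with $x,u\in\omega$ and $F\subseteq\omega$ finite, such that
\begin{enumerate}
\item $W$ is c.e.\ in some member of $\cI$; and
\item for every $x$ and every reservoir $X$, there is a triple $(x,F,u)\in W$ with $F\subseteq X$.
\end{enumerate}
A set $A$ is \emph{$\pi$-good} if every array contains a triple $(x,F,u)$ such that $F\subseteq A$ and $\rho(y)=\pi$ whenever $x\leq y\leq u$.
\end{definition}

\begin{lemma}\label{good}
If $\pi$ is alive in $\cI$ and $A_0,\ldots,A_{\ell-1}$ is any partition of $\omega$, then some $A_i$ is $\pi$-good.
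\end{lemma}

\begin{proof}
Suppose that for each $i$, the array $W_i$ witnesses that $A_i$ is not $\pi$-good. Fix $x$, and consider the partitions $P_0,\ldots,P_{\ell-1}$ of $\omega$ for which there are no $i$ and $(x,F,u)\in W_i$ with $F\subseteq P_i$. They form a $\Pi^0_1$ class relative to a member of $\cI$. If this class were nonempty, it would have a member in $\cI$. One part $P_i$ of that member would be a reservoir, contradicting the assumption that $W_i$ is an array.

So the class is empty. By compactness, there is a bound $g(x)$ such that every partition has some $i$ and some $(x,F,u)\in W_i$ with $F\subseteq P_i$ and $u\leq g(x)$. Such a bound can be found by search, so we may take $g\in\cI$. Choose $x$ such that $\rho(y)=\pi$ whenever $x\leq y\leq g(x)$. Applying the bound to $A_0,\ldots,A_{\ell-1}$ contradicts the choice of one of the $W_i$.
\end{proof}

Given a binary string $\gamma$ and an extension $\tau$ of it, let $F_\tau=\{y\geq|\gamma|:\tau(y)=1\}$. We call $\tau$ an \emph{$X$-extension} of $\gamma$ if $F_\tau\subseteq X$. For a set $A$, let $\mathbb P_A$ consist of the pairs $(\gamma,X)$ such that $\gamma^{-1}(1)\subseteq A$ and $X$ is a reservoir. A condition $(\tau,Y)$ extends $(\gamma,X)$ if $Y\subseteq X$ and $\tau$ is an $X$-extension of $\gamma$.

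\begin{lemma}\label{mathias}
Suppose $A$ is $\pi$-good for every $\pi$ in a nonempty set $\cC$ of patterns. If $G$ is sufficiently generic for $\mathbb P_A$, then:
\begin{enumerate}
\item $G$ is an infinite subset of $A$ and is almost contained in every reservoir;
\item every member of $\cC$ is alive in $\cI[G]$;
\item every $\eta\in2^\omega$ in $\cI[G]\setminus\cI$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cF$ be a family of finite sets that is c.e.\ in a member of $\cI$. Applying goodness to $\omega\times\cF\times\{0\}$ gives:
\begin{equation}\tag{$*$}
\text{if every reservoir includes a member of $\cF$, then so does $A$.}
\end{equation}
In particular, $A\cap X$ is infinite for every reservoir $X$. Since reservoirs are closed under intersection, (1) follows.

For (2), fix $\pi\in\cC$, a name $\Gamma$, and a condition $(\gamma,X)$. Let
\[
W=\{(x,F_\tau,u):\tau\text{ is an $X$-extension of $\gamma$ and }\Gamma^\tau(x)=u\}.
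\]
If $W$ is an array, then goodness provides an extension $(\tau,X)$ and an $x$ such that $\rho(y)=\pi$ whenever $x\leq y\leq\Gamma^\tau(x)$. If not, there are an $x$ and a reservoir $Y$ such that no $(x,F,u)\in W$ has $F\subseteq Y$. Then $(\gamma,X\cap Y)$ forces $\Gamma^G(x)$ to be undefined.

For (3), fix a name $\Gamma$ with binary outputs. Call $(\gamma,X)$ \emph{inert} if no two $X$-extensions of $\gamma$ give incompatible outputs, whether or not they respect $A$. If $\Gamma$ is not free below a given condition, choose an extension $(\gamma,X)$ no two extensions of which in $\mathbb P_A$ have incompatible outputs. Let $\cF$ consist of the sets $F_\tau\cup F_{\tau'}$, where $\tau$ and $\tau'$ are $X$-extensions of $\gamma$ with $\Gamma^\tau$ and $\Gamma^{\tau'}$ incompatible. No member of $\cF$ is a subset of $A$. By $(*)$, some reservoir $Y$ includes no member of $\cF$, and then $(\gamma,X\cap Y)$ is inert.

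Thus the generic filter contains a condition that is inert or below which $\Gamma$ is free. If it contains an inert condition $(\gamma,X)$ and $\Gamma^G$ is total, then $\Gamma^G\in\cI$, because it can be computed by searching for $X$-extensions of $\gamma$ with long outputs.
\end{proof}

We can now show that a use of Ramsey's theorem amounts to a question.

\begin{theorem}\label{key}
Suppose $(\cI,\cC)$ supports $V$. Let $f$ be either an $\ell$-coloring of pairs that belongs to $\cI$, or an arbitrary function $\omega\to\ell$. There is an $\ell$-question $Q$ at $V$ with the following property. For every value $i$ of $Q$, some pair $(\cJ,\cC')$ supports $Q^{-1}(i)$, where $\cJ\supseteq\cI$ contains an infinite homogeneous set for $f$ with color $i$.
\end{theorem}

\begin{proof}
By Lemma~\ref{scott}, we may assume that $\cI$ is a Scott ideal. Fix a nonprincipal ultrafilter $\cU$. If $f$ colors singletons, let $A_i=f^{-1}(i)$. If $f$ colors pairs, let
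\[
A_i=\{x:\{y>x:f(x,y)=i\}\in\cU\}.
\]
Let $\cC_i=\{\pi\in\cC:A_i\text{ is $\pi$-good}\}$. By Lemma~\ref{good}, these sets cover $\cC$.

For $v\in V$, let $Q(v)$ be the least $i$ such that $\cC_i[v,E]$ is large for every finite set $E\subseteq\cI$ of histories. There is such an $i$. Otherwise, choose a counterexample $E_i$ for each $i$. Then the large set $\cC[v,\bigcup_iE_i]$ is contained in $\bigcup_i\cC_i[v,E_i]$, contrary to Lemma~\ref{large}.

The value $Q(v)$ depends only on the values of $v$ at nodes with a history in $\cI$. These nodes are open by Lemma~\ref{support}, so $Q$ is a question. If $i$ is a value of $Q$, then $(\cI,\cC_i)$ supports $Q^{-1}(i)$ by definition, and in particular $\cC_i\neq\emptyset$. Let $G$ be sufficiently generic for $\mathbb P_{A_i}$. By Lemmas~\ref{mathias} and~\ref{transfer}, $(\cI[G],\cC_i)$ supports $Q^{-1}(i)$.

If $f$ colors singletons, $G$ itself is homogeneous with color $i$. If $f$ colors pairs, then for each $x\in G$ the set $\{y>x:f(x,y)=i\}$ is a reservoir, so it almost contains $G$. Hence $G\oplus f$ computes an infinite homogeneous subset of $G$ with color $i$, by choosing its elements one at a time.
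\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(3)$ in Theorem~\ref{main}]
Suppose Questioner has no winning strategy. As the game is finite, Responder has one. Consider any computable instance of $\RT^2_{\ell_n}\star\cdots\star\RT^2_{\ell_1}$. We solve it while playing the game, maintaining a pair $(\cI,\cC)$ that supports the current position, with $\cI$ containing the homogeneous sets chosen so far. We start with the computable sets and all patterns.

In round $j$, the $j$th coloring belongs to $\cI$. Theorem~\ref{key} turns it into an $\ell_j$-question. Let Responder answer according to the winning strategy, and take the homogeneous set and the new pair provided by that theorem. The final position is not a singleton. By Lemma~\ref{support}, the solution we have built computes no solution to the standard instance of $\D^2[\cN]$. Since that instance is computable, (2) fails.
\end{proof}

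\begin{remark}
The proof gives more than was stated. The colorings may be chosen nonuniformly, and any of them may be replaced by a completely arbitrary partition of $\omega$. Unlimited uses of $\WKL$ may be inserted, by Lemma~\ref{scott}. The same is true of $\COH$, since for $\ell=1$ the set $G$ above solves every $\COH$-instance in $\cI$, while $V$ and $\cC$ are unchanged. Moreover, all the colorings in the standard instance are transitive.
\end{remark}

\begin{corollary}\label{chains}
Let $k_1,\ldots,k_m,\ell_1,\ldots,\ell_n\geq2$. Then
\[
\RT^2_{k_m}\star\cdots\star\RT^2_{k_1}\ured\RT^2_{\ell_n}\star\cdots\star\RT^2_{\ell_1}
\]
if and only if there are $0=n_0<n_1<\cdots<n_m\leq n$ such that
\[
k_i\leq\prod_{n_{i-1}<j\leq n_i}\ell_j\qquad(1\leq i\leq m).
\]
The same holds with $\cred$ in place of $\ured$, and with $\SRT^2$ or $\D^2$ on the left. In particular, the Weihrauch degrees of the problems $\RT^2_k$, for $k\geq2$, freely generate a semigroup under $\star$.
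\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to a chain with $m$ nodes. At each position, only the first unsettled node can be asked about, and all values remain possible at the later nodes. If $a$ values remain at that node, an $\ell$-question can reduce this number to at most $\lceil a/\ell\rceil$, and Responder can always keep at least $a/\ell$ values. This gives the criterion, with $n_i$ the round in which the $i$th node becomes settled.

If two such compositions are equivalent, the criterion gives $m=n$, then $n_i=i$, and finally $k_i=\ell_i$ for all $i$.
\end{proof}

\begin{corollary}\label{height}
The least $n$ such that $\RT^2[\cN]\cred(\RT^2_{<\infty})^{[n]}$ is the height of $\cN$. Moreover, for every $m\geq1$,
\[
\SADS^{[m+1]}\ncred(\RT^2_{<\infty})^{[m]}.
\]
\end{corollary}

\begin{proof}
With enough answers available, Questioner can settle all nodes of height $j$ in round $j$. Conversely, Lemma~\ref{positions} shows that after $j$ questions only nodes of height at most $j$ are settled, whatever the numbers of answers. So the proof of $(2)\Rightarrow(3)$ applies even when the numbers of colors are chosen along the way. For the last statement, take a chain of $m+1$ nodes with all $k_p=2$. Its standard instance is also an instance of $\SADS^{[m+1]}$.
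\end{proof}

Thus depth can never be traded for width: if $\RT^2[\cN]\cred\RT^2[\cN']$, then the height of $\cN$ is at most that of $\cN'$.

We turn to a consequence for reverse mathematics. Write $\sP\leq_\omega^n\sQ$ if every $\sP$-instance can be solved with at most $n$ uses of $\sQ$ in the reduction game of Hirschfeldt and Jockusch~\cite{HJ}. In this game, each $\sQ$-instance and the final solution need only be computable from the $\sP$-instance and the $\sQ$-solutions received so far. Let $\mathsf T$ be $\RCA_0$ together with all true $\Pi^1_1$ sentences. Dzhafarov, Hirschfeldt, and Reitzes~\cite[Section 3]{DHR} proved that if $\sP$ and $\sQ$ are $\Pi^1_2$ problems and $\mathsf T\vdash\sQ\to\sP$, then $\sP\leq_\omega^n\sQ$ for some $n$.

Let $\It_m$ be the following $\Pi^1_2$ statement: for all $X$ and $e_1,\ldots,e_m$ there are $H_1,\ldots,H_m$ such that, for each $j$, if $\Phi_{e_j}^{X\oplus H_1\oplus\cdots\oplus H_{j-1}}$ is an instance of $\SADS$, then $H_j$ is a solution to it. For each fixed $m$, this is provable in $\RCA_0+\SADS$.

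\begin{corollary}\label{rm}\
\begin{enumerate}
\item $\mathsf T+\WKL+\RT^2_{<\infty}$ does not prove $(\forall m)\,\It_m$.
\item Let $\sQ$ be a $\Pi^1_2$ problem that is provable in $\mathsf T+\WKL+\RT^2_{<\infty}$ and implies $\SADS$ over $\RCA_0$. For every $r$, there is a $\Pi^1_2$ consequence $\sP$ of $\RCA_0+\sQ$ such that $\sP\nleq_\omega^r\sQ$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\mathsf R$ be the problem of solving a given instance of either $\WKL$ or $\RT^2_{<\infty}$. Then $\It_{n+1}\nleq_\omega^n\mathsf R$. Indeed, play the standard instance for a chain of $n+1$ nodes with all $k_p=2$, and respond to trees by Lemma~\ref{scott} and to colorings by Theorem~\ref{key}. After $n$ uses the last node is still unsettled. Part (1) now follows from the quoted theorem.

For (2), that theorem gives an $n$ with $\sQ\leq_\omega^n\mathsf R$. If $\It_{rn+1}\leq_\omega^r\sQ$, then composing strategies gives $\It_{rn+1}\leq_\omega^{rn}\mathsf R$, which is false.
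\end{proof}

Theorem~\ref{main} allows any network on the left, but only a chain on the right. We do not know the answer in general.

\begin{question}
Is the relation $\RT^2[\cN]\cred\RT^2[\cN']$ between networks decidable? Does it coincide with $\RT^2[\cN]\ured\RT^2[\cN']$?
\end{question}

\section{The noncomputability principle}\label{s:non}

The nonreduction in Theorem~\ref{known}(3) is derived in~\cite{DGHPP} from the fact that $\LPO\times\NON\nured\RT^2_2$, where $\LPO$ asks whether a binary sequence is identically zero. That argument depends on uniformity and on there being only two colors. We prove a sequential counterpart that depends on neither.

We need a more careful choice of ultrafilter. Its construction follows that of the minimal largeness classes of Monin and Patey~\cite{MP}.

\begin{lemma}\label{ultra}
There is a nonprincipal ultrafilter $\cU$ with the following property. For every $\Sigma^0_1$ class $\cS\subseteq2^\omega$ closed under supersets, either $\cU\subseteq\cS$, or there is a nonempty $\Pi^0_1$ class each member of which computes a set in $\cU\setminus\cS$.
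\end{lemma}

\begin{proof}
Call a class \emph{unavoidable} if $\omega$ is not the union of a finite set and finitely many sets outside the class. List the $\Sigma^0_1$ classes closed under supersets as $\cS_0,\cS_1,\ldots$. Let $\cT_0=2^\omega$. Let $\cT_{e+1}=\cT_e\cap\cS_e$ if this class is unavoidable, and $\cT_{e+1}=\cT_e$ otherwise. The finite sets and the sets outside some $\cT_e$ generate a proper ideal of subsets of $\omega$. Let $\cU$ be an ultrafilter disjoint from it. Then $\cU$ is nonprincipal and contained in every $\cT_e$.

Suppose $\cU\nsubseteq\cS_e$. Then $\cT_e\cap\cS_e$ is not unavoidable. So for some $b$ and $k$, the $\Pi^0_1$ class of $k$-tuples of sets that lie outside $\cT_e\cap\cS_e$ and cover $[b,\infty)$ is nonempty. Every such tuple has an entry in $\cU$. This entry lies in $\cT_e$, and hence outside $\cS_e$.
\end{proof}

\begin{theorem}\label{non}
Every computable coloring of pairs with finitely many colors has an infinite homogeneous set $H$ such that, for every noncomputable $\eta\Tred H$, the coloring $c_2^\eta$ has no infinite $H$-computable limit-homogeneous set. Hence
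\[
\SADS\star\NON\ncred\RT^2_{<\infty}.
\]
\end{theorem}

\begin{proof}
Take $K=2$. By Lemma~\ref{scott}, there is a countable Scott ideal $\cI$ in which all patterns are alive. Let $\cU$ be as in Lemma~\ref{ultra}, and define the sets $A_i$ from the given coloring as in Theorem~\ref{key}. By Lemmas~\ref{good} and~\ref{large}, there is an $i$ for which $\cC=\{\pi:A_i\text{ is $\pi$-good}\}$ is large. Let $G$ be sufficiently generic for $\mathbb P_{A_i}$. As before, $G$ computes an infinite homogeneous set $H$.

We claim that every noncomputable $\eta\Tred G$ is free, even if it belongs to $\cI$. Let $\Gamma$ be a name with binary outputs and no additional oracle. By the proof of Lemma~\ref{mathias}, it suffices to show that every inert condition $(\gamma,X)$ has an extension forcing $\Gamma^G$ to be partial or computable. Consider the classes
\begin{align*}
\cS_n&=\{Y:|\Gamma^\tau|\geq n\text{ for some $Y$-extension $\tau$ of $\gamma$}\},\\
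\cS&=\{Y:\text{two $Y$-extensions of $\gamma$ give incompatible outputs}\}.
\end{align*}
They are $\Sigma^0_1$ and closed under supersets. If $\cU\nsubseteq\cS_n$ for some $n$, then by Lemma~\ref{ultra} the Scott ideal $\cI$ contains some $Y\in\cU\setminus\cS_n$. In this case $(\gamma,X\cap Y)$ forces partiality.

So suppose $\cU\subseteq\cS_n$ for all $n$. The outputs of the $X$-extensions of $\gamma$ are then arbitrarily long initial segments of a single real $\zeta$, and $(\gamma,X)$ forces $\Gamma^G$ to be partial or equal to $\zeta$. Let $Y\in\cU\setminus\cS$. The outputs of the $Y$-extensions of $\gamma$ are pairwise compatible. They include arbitrarily long initial segments of $\zeta$, because $X\cap Y$ belongs to every $\cS_n$. Thus $Y$ computes $\zeta$.

Since $X\in\cU\setminus\cS$, Lemma~\ref{ultra} now gives a nonempty $\Pi^0_1$ class all of whose members compute $\zeta$. By the cone avoidance basis theorem~\cite{JS}, every nonempty $\Pi^0_1$ class has a member that does not compute a given noncomputable real. Hence $\zeta$ is computable, and the claim follows.

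Let $\eta\Tred H$ be noncomputable. By the claim and Lemma~\ref{generic}, the set $\cC$ contains a pattern with value $0$ at $\eta$ and a pattern with value $1$ at $\eta$. Both are alive in $\cI[G]$ by Lemma~\ref{mathias}. By Lemma~\ref{alive}, $c_2^\eta$ has no infinite limit-homogeneous set in $\cI[G]$.

For the last assertion, use the computable instance of $\SADS\star\NON$ that first asks for a noncomputable $\eta$ and then for a solution to $c_2^\eta$.
\end{proof}

We have $\SADS\ured\SRT^2_2$ and $\NON\ured\COH$; see~\cite[Section 2]{DGHPP} for the latter. This gives the following strengthening of Theorem~\ref{known}(3).

\begin{corollary}
$\SRT^2_2\star\COH\ncred\RT^2_{<\infty}$.
\end{corollary}

\section{Parallel products}

We end by answering two questions from~\cite{DGHPP}. The arguments are short and do not use the forcing above.

An instance of $\LLPO$ is an enumeration of at most one of the numbers $0$ and $1$, and a solution is one of these numbers that is never enumerated. It is asked in~\cite[Section 2]{DGHPP}, and again by Pauly~\cite{Pauly}, whether $\LPO$ can be replaced by $\LLPO$ in the nonreduction $\LPO\times\NON\nured\RT^2_2$. It cannot.

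\begin{proposition}
$\LLPO\times\NON\ured\SRT^2_2$.
\end{proposition}

\begin{proof}
Fix an instance of $\LLPO$ and a set $X$. Relativizing Lemmas~\ref{rho} and~\ref{alive}, we uniformly compute from $X$ a stable $2$-coloring $c$ with no infinite $X$-computable homogeneous set. Let $d(x,y)=b$ if $1-b$ is enumerated at a stage $s$ with $x<s\leq y$, and let $d(x,y)=c(x,y)$ otherwise. Then $d$ is stable and agrees with $c$ on a tail of $\omega$. So an infinite homogeneous set $H$ for $d$ is not $X$-computable.

If a number has been enumerated by stage $\min H$, output the other one. Otherwise output the color of $H$. This is correct, for if $1-b$ is enumerated later, then $d(\min H,y)=b$ for all large $y$.
\end{proof}

The problem of finding all $N$ for which $\RT^1_N$ reduces to a given product of pigeonhole principles is studied in~\cite[Section 5]{DGHPP}, where a gap is left between the lower and upper bounds. The lower bound is exact. The proof carries out for these principles a count natural for finite choice, a connection suggested in that section.

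\begin{proposition}
Let $n\geq1$ and $N,k_0,\ldots,k_n\geq2$. Then $\RT^1_N\ured\prod_{m\leq n}\RT^1_{k_m}$ if and only if $N\leq1+\sum_{m\leq n}(k_m-1)$.
\end{proposition}

\begin{proof}
Sufficiency is proved in~\cite[Section 5]{DGHPP}. It is also shown there that a reduction can be taken to consist of functionals $\Phi_m$ and a partial function $\Psi:\prod_m k_m\to N$ with the following property. For every $c:\omega\to N$, each $\Phi_m^c$ is a function $\omega\to k_m$, and if $a_m$ occurs infinitely often in $\Phi_m^c$ for each $m$, then $\Psi(a_0,\ldots,a_n)$ occurs infinitely often in $c$.

For a string $\sigma$ and a nonempty $S\subseteq N$, let $[\sigma]_S$ be the compact space of all $c$ that extend $\sigma$ and take their remaining values in $S$. For $a<k_m$ and $t\in\omega$, let $O_{m,a,t}$ be the open set of $c$ such that $\Phi_m^c(x)=a$ for some $x\geq t$. By extending $\sigma$ with values from $S$, we can arrange that for each $m$ and $a$, either every $O_{m,a,t}$ is dense in $[\sigma]_S$, or some $O_{m,a,t}$ is disjoint from it. Let $B_m$ be the set of $a$ of the first kind. By the Baire category theorem, there is a $c\in[\sigma]_S$ such that, for every $m$, the values occurring infinitely often in $\Phi_m^c$ are exactly those in $B_m$. So the box $\prod_mB_m$ is nonempty, and $\Psi$ maps it into $S$.

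Start with $S=N$. As long as $|S|>1$, remove from $S$ a value that $\Psi$ takes on the current box, and repeat the construction above the current $\sigma$. The new space is contained in the old one, so the new box is contained in the old box. The inclusion is proper, since the removed value is no longer taken. Thus $\sum_m|B_m|$ decreases $N-1$ times. It begins at no more than $\sum_mk_m$ and never falls below $n+1$, which gives the inequality.
\end{proof}

\end{document}
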